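\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{model}{Model}
\numberwithin{equation}{section}

\begin{document}

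\title[The trace formula for arbitrary ergodic potentials]
{The Pastur--\v Subin Trace Formula for Arbitrary Ergodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ergodic Schr\"odinger operators with random metrics on a covering
of a compact manifold. For amenable coverings we prove that the normalized
Dirichlet eigenvalue counting functions converge to the distribution function
of the abstract density of states, at its continuity points. No lower bound
and no moment condition is imposed on the potential, and no bound on the
curvature. If the limit is finite at one energy, the operator is automatically
essentially selfadjoint.

In dimension $d\ge3$ the limit is finite at all energies once the negative part
of the potential has a moment of order $d/2$. This exponent is optimal and
improves the known conditions for the trace formula on $\RR^d$. Conversely, if
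the integrated density of states is finite and integrable at $-\infty$, the
formula can hold only along F{\o}lner sequences, and so it characterizes
amenability.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine for which potentials the integrated
density of states (IDS) of an ergodic Schr\"odinger operator is given by the
Pastur--\v Subin trace formula. This formula equates two quantities. The first
is the limit of the normalized eigenvalue counting functions $N^n_\omega$ of
Dirichlet restrictions to large sets. The second is the function
\[
N_H(\lambda)=\frac{\tau\big(E_H(]-\infty,\lambda[)\big)}{\EE(\vol_\omega\calD)},
\]
where $\tau$ is the canonical trace on the von Neumann algebra of random
operators, $E_H$ is the spectral family of $H$ and $\calD$ is a fundamental
domain. We work in the following model of Lenz, Peyerimhoff and Veseli\'c
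\cite{LPV1}.

\begin{model}{\bf (RSM)}
A group $\Gamma$ acts freely, properly discontinuously and cocompactly by
isometries on a connected $d$-dimensional Riemannian manifold $(X,g_0)$. It
also acts ergodically on a probability space $(\Omega,\PP)$, preserving $\PP$.
Smooth metrics $g_\omega$ and real potentials $V_\omega$ on $X$ are given, both
jointly measurable in $(\omega,x)$. Each
$\gamma\colon(X,g_\omega)\to(X,g_{\gamma\omega})$ is an isometry,
$V_{\gamma\omega}(\gamma x)=V_\omega(x)$, and
$C_g^{-1}g_0\le g_\omega\le C_g\,g_0$ with a constant $C_g$. The operator under
study is $-\Delta_\omega+V_\omega$ in $L^2(X,\vol_\omega)$.
\end{model}

Theorem 6.1 of \cite{LPV1}, which rests on \cite{LPV2}, gives the trace formula
for amenable $\Gamma$ under further hypotheses: $V_\omega\ge0$, a uniform lower
bound on the Ricci curvatures, and a uniform gradient bound on the volume
densities. We drop all three. We keep only a local condition, without any
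uniformity, which makes the Dirichlet restrictions well defined. It holds, for
instance, whenever every $V_\omega$ is locally bounded. Our results are as
follows.

\begin{itemize}
\item[(R1)] If $N_H(\lambda)<\infty$ for one $\lambda$ and one equivariant
selfadjoint realization $H$, then the minimal operator is almost surely
essentially selfadjoint. This happens exactly when the expected number of
Dirichlet eigenvalues of a fixed neighbourhood of $\overline\calD$ below some
energy is finite. The group is arbitrary (Theorem \ref{t-esa}, Proposition
\ref{p-two}).
\item[(R2)] If $\Gamma$ is amenable, the trace formula holds, as an identity in
$[0,\infty]$, for every potential and every such realization. This is the main
result (Theorem \ref{t-main}).
\item[(R3)] If $\int_{-\infty}^\lambda N_H<\infty$ for all $\lambda$, then the
formula holds in probability along a sequence of finite subsets of $\Gamma$ if
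and only if that sequence is F{\o}lner (Theorem \ref{t-converse}).
\item[(R4)] For $d\ge3$ the condition $\EE\int_\calD(V_\omega^-)^{d/2}<\infty$
makes $N_H$ finite everywhere and allows Neumann conditions as well. There are
analogues for $d=1,2$ (Corollary \ref{c-moment}). For any smaller exponent, the
number of Dirichlet eigenvalues per unit volume may diverge inside a spectral
gap of $H$ (Theorem \ref{t-example}).
\end{itemize}

We now compare this with earlier work. The formula originates with Pastur
\cite{Pa} and \v Subin \cite{Sh}. On amenable coverings it was proved by Adachi
and Sunada \cite{AS} for periodic operators (see also \cite{DM}), by
Peyerimhoff and Veseli\'c \cite{PV} for random potentials, and in
\cite{LPV1,LPV2} for random metrics. These proofs pass through the Laplace
transform of the IDS, which is infinite unless the IDS decays exponentially at
$-\infty$.

More is known on $\RR^d$. Kirsch and Martinelli \cite{KM} obtained the limit
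along cubes from a superadditive ergodic theorem, an argument which does not by
itself identify the limit as a trace. Pastur and Figotin \cite[Thm.~5.20]{PF}
proved vague convergence to the trace under a polynomial moment condition. The
closest result known to us is due to Hupfer, Leschke, M\"uller and Warzel
\cite[Thm.~3.1]{HLMW}. It covers constant magnetic fields and both boundary
conditions. It assumes $\EE\int_\calD|V_\omega|^{2\vartheta+1}<\infty$, where
$\vartheta$ is the least integer greater than $d/4$, and a second moment
condition which secures selfadjointness. For $d=3$, (R4) replaces these by the
moment of order $3/2$ of $V^-$ alone, and (R2) needs no moment. As for (R3),
Brooks \cite{Br} characterized amenability by the bottom of the spectrum, and
Sznitman \cite{Sz} showed that the IDS of a model on hyperbolic space depends
on the boundary condition.

The idea of the proof is the following. If the IDS is finite somewhere, then
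the local eigenfunctions of very negative energy span a space of small von
Neumann dimension. On the orthogonal complement of such a space we bound the
probability current, which gives (R1). Raising the energy of these
eigenfunctions produces a semibounded operator. It is close to $H$ in the sense
of rank, both in finite and in infinite volume, and this gives (R2).

Several ingredients are borrowed. Selfadjointness was deduced from a trace by
Bordenave \cite{Bo} for unimodular random graphs, following Nelson \cite{Ne};
there the trace is finite, whereas ours is not. The cutoff identity
\eqref{e-cut} is familiar from the semibounded theory, see \cite{Si}. We also
use variational arguments for von Neumann dimensions as in \cite{GS}, the mass
transport principle \cite{BLPS}, Berezin's inequality \cite{Be}, and a
comparison of boundary conditions by localization as in \cite{DIM}.

\section{Basic objects: quadratic forms and the minimal operator}

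This section fixes the operators and collects their local properties. Gradients,
norms and integrals refer to $g_\omega$, and we often omit $\omega$. Scalar
products are antilinear in the first argument. We write $V=V^+-V^-$ with
$V^\pm=\max(\pm V,0)$. Our only assumption on the potential is the following.

\begin{itemize}
\item[(L)] For almost every $\omega$ we have $V_\omega\in L^1_\loc(X)$, and for
each open $O\Subset X$ there are $a<1$ and $b<\infty$, depending on $\omega$
and $O$, such that $\int V_\omega^-|f|^2\le a\|\nabla f\|^2+b\|f\|^2$ for all
$f\in C_c^\infty(O)$.
\end{itemize}

As $\Gamma$ is countable, we may discard invariant null sets whenever
convenient. Measurability questions are treated in the appendix.

Let $Q(O)$ be the closure of $C_c^\infty(O)$ in the norm
$(\|f\|_{H^1}^2+\int V^+|f|^2)^{1/2}$. On $Q(O)$ the form
\[
q(f,h)=\int\big(\nabla\bar f\cdot\nabla h+V\bar fh\big),\qquad q(f)=q(f,f),
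\]
is closed and bounded below. The associated operator $H_\omega^O$ has compact
resolvent by Rellich's theorem. We denote by $Z_\omega(O,\lambda)$ the number
of its eigenvalues in $]-\infty,\lambda[$.

Let $Q_c$ be the union of the spaces $Q(O)$. Let $Q_\loc$ consist of the
functions $u$ with $\zeta u\in Q_c$ for all $\zeta\in C_c^\infty(X)$. The
\emph{minimal operator} $T=T_\omega$ is defined on those $f\in Q_c$ for which
some $h\in L^2$ satisfies $q(\phi,f)=\langle\phi,h\rangle$ for all
$\phi\in Q_c$, and then $Tf=h$. It is symmetric. For $u\in Q_\loc$ and real
$\theta\in C_c^\infty(X)$ we introduce the current
\[
J_\theta(u)=\Imag\int\bar u\,\nabla\theta\cdot\nabla u .
\]
For real $\zeta,\theta\in C_c^\infty(X)$, $u\in Q_\loc$ and $f\in Q_c$, the
product rule gives
\begin{align}
q(\zeta^2u,u)&=q(\zeta u)-\|u\nabla\zeta\|^2+iJ_{\zeta^2}(u),\label{e-cut}\\
q(e^{i\theta}f)&=q(f)+2J_\theta(f)+\|f\nabla\theta\|^2.\label{e-gauge}
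\end{align}

\begin{lemma}\label{l-local}
{\rm(a)} If $\zeta\in C_c^\infty(O)$ is real, then
$\zeta\dom H^O\subset\dom T$. If moreover $\zeta=1$ on an open set $O'$ and
$\psi\in Q(O')$, then the elements $\zeta e^{-tH^O}\psi$ of $\dom T$ converge
to $\psi$ in $Q(O)$ as $t\searrow0$. In particular, $T$ is densely defined.

{\rm(b)} Let $u,h\in L^2$. Then $u\in\dom T^*$ and $T^*u=h$ if and only if
$u\in Q_\loc$ and $q(\phi,u)=\langle\phi,h\rangle$ for all $\phi\in Q_c$.
\end{lemma}

\begin{proof}
(a) Put $Bf=-2\nabla\zeta\cdot\nabla f-f\Delta\zeta$. This is a bounded map
from $Q(O)$ to $L^2$. Integration by parts gives
$q(\phi,\zeta f)=q(\zeta\phi,f)+\langle\phi,Bf\rangle$. Hence
$T(\zeta f)=\zeta H^Of+Bf$ for $f\in\dom H^O$. The convergence holds because
the semigroup is strongly continuous on $Q(O)$ and $\zeta\psi=\psi$.

(b) Let $T^*u=h$. For $f\in\dom H^O$ the formula just proved yields
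\[
\langle H^Of,\zeta u\rangle=\langle\zeta f,h\rangle-\langle Bf,u\rangle .
\]
The right side is continuous in $f\in Q(O)$. By the spectral theorem,
$\zeta u\in Q(O)$, and $q(f,\zeta u)$ equals the right side for all
$f\in Q(O)$. Given $\phi\in Q_c$, take $f=\phi$ and $\zeta=1$ near
$\supp\phi$. Conversely, let $u$ have the stated properties, let $f\in\dom T$,
and take $\zeta=1$ near $\supp f$. Then
$\langle Tf,u\rangle=\langle Tf,\zeta u\rangle=q(f,u)=\langle f,h\rangle$.
\end{proof}

Choose a smooth triangulation of $X/\Gamma$ and one lift of each open
$d$-simplex. The union $\calD$ of these lifts is a fundamental domain up to a
null set. For finite $I\subset\Gamma$ we put
$A(I)=\operatorname{int}\overline{I\calD}$. This set differs from $I\calD$ by a
null set, and every compact set lies in some $A(I)$.

Fix an open set $U$ with $\overline\calD\subset U\Subset X$. Fix a real
$\eta\in C_c^\infty(U)$ whose translates $\eta_\gamma=\eta\circ\gamma^{-1}$
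satisfy $\sum_\gamma\eta_\gamma^2=1$. The set
\[
S=\{\sigma\in\Gamma:\sigma U\cap U\neq\emptyset\}
\]
is finite and symmetric and contains the unit $e$. The function
$W=\sum_\gamma|\nabla\eta_\gamma|^2$ is bounded by a constant $c_0$ which does
not depend on $\omega$. Summing the real part of \eqref{e-cut} we obtain the
localization formulas
\begin{equation}\label{e-ims}
\sum_\gamma q(\eta_\gamma u)-\int W|u|^2=
\begin{cases}
q(u),&u\in Q_c,\\
\Real\langle u,T^*u\rangle,&u\in\dom T^*,
\end{cases}
\end{equation}
with an absolutely convergent series. Finally, $\Pi_\gamma^\mu$ denotes the
spectral projection of $H^{\gamma U}$ for $]-\infty,\mu[$, extended by zero to
$L^2(X)$.

\section{The canonical trace and two dimension estimates}

Here we recall the trace of \cite{LPV1} and prove the two facts about it that
we need. Ergodicity is not used in this section.

A \emph{random operator} is a weakly measurable, essentially bounded family
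$B=(B_\omega)$ of operators on $L^2(X,\vol_\omega)$ which is equivariant under
the unitary maps $f\mapsto f\circ\gamma^{-1}$. For $B\ge0$ one sets
\[
\tau(B)=\EE\tr(\chi_\calD B_\omega\chi_\calD).
\]
If $\tau(B)=0$, then almost surely $B^{1/2}\chi_{\gamma\calD}=0$ for all
$\gamma$, so $B=0$. Suppose that $F\ge0$ is measurable and satisfies
$F(\beta\omega,\beta\gamma,\beta\sigma)=F(\omega,\gamma,\sigma)$ for all
$\beta,\gamma,\sigma\in\Gamma$. Invariance of $\PP$ gives the mass transport
identity
\begin{equation}\label{e-mt}
\EE\sum_\gamma F(\omega,e,\gamma)=\EE\sum_\gamma F(\omega,\gamma,e).
\end{equation}
With $F=\|\chi_{\gamma\calD}B\chi_{\sigma\calD}\|_{HS}^2$ it shows that
$\tau(B^*B)=\tau(BB^*)$.

By a \emph{local family} we mean a measurable, equivariant family of finite
dimensional subspaces $L_\gamma=L_{\omega,\gamma}\subset L^2(\gamma U)$.

\begin{lemma}\label{l-dim}
Let $P$ be a random orthogonal projection.

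{\rm(a)} If $P'$ is another one and $P'$ is almost surely injective on
$\ran P$, then $\tau(P)\le\tau(P')$.

{\rm(b)} Let $(L_\gamma)$ be a local family, and let $P_0$ be the projection
onto the space of all $u\in\ran P$ which are orthogonal to every $L_\gamma$.
Then $\tau(P)\le\tau(P_0)+\EE\dim L_e$.
\end{lemma}

\begin{proof}
(a) The partial isometry $Y$ in the polar decomposition of $P'P$ is a random
operator with $Y^*Y=P$ and $YY^*\le P'$.

(b) Let $B_\gamma$ be the projection onto $L_\gamma$. Since
$\sum_\gamma B_\gamma\le\sum_\gamma\chi_{\gamma U}\le|S|$, the sum
$C=\sum_\gamma PB_\gamma P$ is a random operator. The projection onto
$(\ker C)^\perp$ is $P-P_0$. With $Y=(C+\varepsilon)^{-1/2}P$ we have
$C(C+\varepsilon)^{-1}=\sum_\gamma YB_\gamma Y^*\le1$. Applying \eqref{e-mt} to
$F=\tr(\chi_{\gamma\calD}YB_\sigma Y^*\chi_{\gamma\calD})$, we find
\[
\tau\big(C(C+\varepsilon)^{-1}\big)=\EE\tr(YB_eY^*)\le\EE\dim L_e,
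\]
because $YB_eY^*$ has norm at most $1$ and rank at most $\dim L_e$. As
$\varepsilon\searrow0$, the operators $C(C+\varepsilon)^{-1}$ increase to
$P-P_0$.
\end{proof}

\section{Selfadjointness and the abstract density of states}

We show next that one local quantity governs both the finiteness of the density
of states and the uniqueness of the operator. The group need not be amenable.

\begin{definition}
A \emph{realization} is a family $H=(H_\omega)$ of selfadjoint extensions of
the $T_\omega$ whose spectral projections are random operators. Its
\emph{abstract density of states} is the measure $\rho_H=\tau(E_H(\cdot))$. We
put
\[
R_H(\lambda)=\rho_H(]-\infty,\lambda[),\qquad
N_H(\lambda)=\frac{R_H(\lambda)}{\EE(\vol_\omega\calD)} .
\]
\end{definition}

These are left continuous, nondecreasing functions with values in $[0,\infty]$.
We use $\rho_G$ and $R_G$ in the same way for any selfadjoint family $G$ whose
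spectral projections are random operators. The local quantity in question is
\[
\nu(\lambda)=\EE\,Z_\omega(U,\lambda)\in[0,\infty],
\]
and we consider the condition
\begin{itemize}
\item[(F)] $\nu(\lambda)<\infty$ for some $\lambda\in\RR$.
\end{itemize}
Each $H_\omega^U$ is bounded below. By dominated convergence, (F) therefore
implies
\begin{equation}\label{e-small}
\nu(\mu)\to0\qquad\text{as }\mu\to-\infty .
\end{equation}

\begin{theorem}\label{t-esa}
If {\rm(F)} holds, then $T_\omega$ is almost surely essentially selfadjoint.
The closures of the $T_\omega$ form the only realization.
\end{theorem}

\begin{proof}
Fix a sign and let $P$ be the projection onto $\ker(T^*\mp i)$. Put
$\theta_\sigma=\eta_\sigma^2$. For $\mu\in\RR$ consider the local family
\[
L_\gamma=\sum_{\sigma\in\gamma S}\eta_\gamma e^{-i\theta_\sigma}\ran\Pi_\gamma^\mu,
\qquad \EE\dim L_e\le|S|\,\nu(\mu).
\]
We claim that the projection $P_0$ of Lemma \ref{l-dim}(b) vanishes.

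Let $u\in\ran P_0$. Lemma \ref{l-local}(b) gives
$q(\eta_\gamma^2u,u)=\pm i\|\eta_\gamma u\|^2$. By \eqref{e-cut},
\begin{equation}\label{e-reim}
q(\eta_\gamma u)=\|u\nabla\eta_\gamma\|^2,\qquad
J_{\theta_\sigma}(u)=\pm\|\eta_\sigma u\|^2 .
\end{equation}
Consider the numbers
\[
j_{\sigma\gamma}=J_{\theta_\sigma}(\eta_\gamma u)
=\Imag\int\theta_\gamma\,\bar u\,\nabla\theta_\sigma\cdot\nabla u .
\]
They vanish unless $\sigma\in\gamma S$. Since $\sum_\gamma\theta_\gamma=1$,
\begin{equation}\label{e-sums}
\sum_\sigma j_{\sigma\gamma}=0,\qquad
\sum_\gamma j_{\sigma\gamma}=\pm\|\eta_\sigma u\|^2 .
\end{equation}
For $\sigma\in\gamma S$ the function
$e^{i\theta_\sigma}\eta_\gamma u\in Q(\gamma U)$ is orthogonal to
$\ran\Pi_\gamma^\mu$. Hence
$q(e^{i\theta_\sigma}\eta_\gamma u)\ge\mu\|\eta_\gamma u\|^2$. By
\eqref{e-gauge} and \eqref{e-reim} this means
\[
2j_{\sigma\gamma}\ge\mu\|\eta_\gamma u\|^2-\|u\nabla\eta_\gamma\|^2
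-\|\eta_\gamma u\nabla\theta_\sigma\|^2\ge-c\,\|\chi_{\gamma U}u\|^2,
\]
with $c>0$ independent of $\sigma$ and $\gamma$. The first identity in
\eqref{e-sums} now gives
$\sum_\sigma|j_{\sigma\gamma}|\le c|S|\,\|\chi_{\gamma U}u\|^2$. Thus the
double series $\sum_{\sigma,\gamma}j_{\sigma\gamma}$ converges absolutely.
Summing it in the two orders yields $0=\pm\|u\|^2$, which proves the claim.

Lemma \ref{l-dim}(b) gives $\tau(P)\le|S|\nu(\mu)$ for every $\mu$. By
\eqref{e-small}, $P=0$ almost surely.
\end{proof}

\begin{prop}\label{p-two}
There is $c_1>0$ such that every realization $H$ satisfies
\[
c_1\,\nu(\lambda)\le R_H(\lambda)\le\nu(\lambda+c_0)
\qquad\text{for all }\lambda\in\RR.
\]
In particular, {\rm(F)} holds if and only if there is a realization with
$N_H\not\equiv\infty$.
\end{prop}

\begin{proof}
For the upper bound apply Lemma \ref{l-dim}(b) to $P=E_H([-M,\lambda[)$ and
$L_\gamma=\eta_\gamma\ran\Pi_\gamma^{\lambda+c_0}$. If $u\in\ran P_0$, then
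\eqref{e-ims} gives
\[
(\lambda+c_0)\|u\|^2\le\sum_\gamma q(\eta_\gamma u)
\le\langle u,Hu\rangle+c_0\|u\|^2 .
\]
This forces $u=0$. So $\tau(P)\le\nu(\lambda+c_0)$, and we let $M\to\infty$.

For the lower bound choose $U\Subset U'\Subset X$ and a real
$\zeta\in C_c^\infty(U')$ with $\zeta=1$ on $U$. Put
$S'=\{\sigma:\sigma U'\cap U'\ne\emptyset\}$. For $t>0$ let
\[
L^t_\omega=\zeta e^{-tH^{U'}}\ran\Pi_e^\lambda\subset\dom T .
\]
Let $\Omega_{t,M}$ be the event that $\dim L^t_\omega=Z_\omega(U,\lambda)$ and
that every nonzero $f\in L^t_\omega$ satisfies $q(f)<\lambda\|f\|^2$ and
$\|Tf\|\le M\|f\|$. By Lemma \ref{l-local}(a), a given $\omega$ lies in
$\bigcup_M\Omega_{t,M}$ for all small $t$.

Enlarge $\Omega$ by labels indexed by $\Gamma$ which are uniform in $[0,1]$ and
independent of each other and of $\omega$. This does not change $\rho_H$.
Select $\gamma$ if its label is the strictly smallest one in $\gamma S'$ and
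$\gamma^{-1}\omega\in\Omega_{t,M}$. The selected sets $\gamma U'$ are disjoint.
Let $P$ project onto the orthogonal sum, over the selected $\gamma$, of the
$\gamma$-translates of $L^t_{\gamma^{-1}\omega}$. Since $T$ does not enlarge
supports and is bounded by $M$ on each summand, $\ran P\subset\dom H$.
Moreover, $\langle f,Hf\rangle<\lambda\|f\|^2$ for $0\ne f\in\ran P$. Thus
$E_H(]-\infty,\lambda[)$ is injective on $\ran P$. Lemma \ref{l-dim}(a) and
\eqref{e-mt} give
\[
R_H(\lambda)\ge\tau(P)=|S'|^{-1}\,
\EE\big(Z_\omega(U,\lambda)\chi_{\Omega_{t,M}}\big).
\]
Let $M\to\infty$ and then $t\searrow0$, using Fatou's lemma. The last assertion
follows from the two bounds and Theorem \ref{t-esa}.
\end{proof}

\section{The Pastur--\v Subin trace formula}

We now compute $N_H$ by an exhaustion. A sequence $(I_n)$ of nonempty finite
subsets of $\Gamma$ is \emph{F{\o}lner} if
$|I_n\sigma\setminus I_n|/|I_n|\to0$ for every $\sigma\in\Gamma$. Such
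sequences exist exactly when $\Gamma$ is amenable. The sequence is
\emph{tempered} if $|\bigcup_{k<n}I_nI_k^{-1}|\le C|I_n|$ for some $C$ and all
$n$. We put
\[
A_n=A(I_n),\qquad
N_\omega^n(\lambda)=\frac{Z_\omega(A_n,\lambda)}{\vol_\omega A_n}.
\]

Lindenstrauss \cite{Li} proved that every F{\o}lner sequence has a tempered
subsequence. He also proved that along a tempered F{\o}lner sequence
\begin{equation}\label{e-erg}
\frac1{|I_n|}\sum_{\gamma\in I_n'}f(\gamma^{-1}\omega)\to\EE f
\qquad\text{almost surely}
\end{equation}
for $f\in L^1(\Omega)$ and $I'_n=I_n$. By truncation, \eqref{e-erg} extends to
all measurable $f\colon\Omega\to[0,\infty]$ and all $I_n'\subset I_n$ with
$|I_n'|/|I_n|\to1$. For finite $F\subset\Gamma$, the sets
$I_n'=\{\gamma\in I_n:\gamma F\subset I_n\}$ have this property.

In the next lemma $G$ is a selfadjoint family whose spectral projections are
random operators. For finite $I$, the $G^I_\omega$ are selfadjoint operators in
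$L^2(A(I))$, measurable in $\omega$ and equivariant in $(\omega,I)$. We say
that they \emph{approximate} $G$ if, for almost every $\omega$,
\[
\varphi(G_\omega^{F_k})\chi_{A(F_k)}\to\varphi(G_\omega)\quad\text{strongly}
\]
for all $\varphi\in C_c(\RR)$ and all sequences of finite sets $F_k$ such that
each $\gamma$ lies in $F_k$ for large $k$.

\begin{lemma}\label{l-lower}
Let the $G^I$ approximate $G$ and let $(I_n)$ be a tempered F{\o}lner sequence.
Then almost surely, for all $\lambda$,
\[
\liminf_{n\to\infty}\frac1{|I_n|}\tr E_{G^{I_n}_\omega}(]-\infty,\lambda[)
\ge R_G(\lambda).
\]
\end{lemma}

\begin{proof}
Take $\varphi\in C_c(\RR)$ with $0\le\varphi\le\chi_{]-\infty,\lambda[}$. For
finite $F\ni e$ set
\[
f_F(\omega)=\inf_{I\supset F}\tr\big(\chi_\calD\varphi(G^I_\omega)\chi_\calD\big).
\]
If $\gamma F\subset I_n$, then the part of the trace of
$\varphi(G_\omega^{I_n})$ carried by $\gamma\calD$ is at least
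$f_F(\gamma^{-1}\omega)$. By \eqref{e-erg} the lower limit in question is
almost surely at least $\EE f_F$. As $F$ increases to $\Gamma$, the functions
$f_F$ increase. By strong convergence and Fatou's lemma for the trace, their
limit is at least $\tr(\chi_\calD\varphi(G_\omega)\chi_\calD)$. This gives the
lower bound $\tau(\varphi(G))$. Now let $\varphi$ increase to
$\chi_{]-\infty,\lambda[}$ along a sequence. Rational $\lambda$ suffice, by
monotonicity and the left continuity of $R_G$.
\end{proof}

The upper bound is obtained from a semibounded substitute for $H$.

\begin{prop}\label{p-subst}
Assume {\rm(F)}, let $H$ be the realization and let $\mu\in\RR$. There are a
family $G\ge\mu-c_0$ and operators $G^I$ approximating it, with the following
properties.
\begin{enumerate}[\rm(a)]
\item The form of $G^I$ is the restriction of the form of $G$ to $Q(A(I))$.
\item The difference $G^I-H^{A(I)}$ is bounded and has rank at most
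$\sum_{\gamma\in I}r_\mu(\gamma^{-1}\omega)$, where
$r_\mu(\omega)=\sum_{\sigma\in S}Z_\omega(\sigma U,\mu)$.
\item $R_G(\lambda)\le R_H(\lambda)+\nu(\mu)$ for all $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $K_\gamma=\eta_\gamma(\mu-H^{\gamma U})\Pi_\gamma^\mu\eta_\gamma$
is bounded and has rank at most $Z_\omega(\gamma U,\mu)$. Let $h_\gamma$ be the
closed form of $\max(H^{\gamma U},\mu)$, whose domain is $Q(\gamma U)$. For
$f\in Q_c$ we define $\tilde q$ by the first equality below; the second is
\eqref{e-ims}:
\[
\tilde q(f)=q(f)+\sum_\gamma\langle f,K_\gamma f\rangle
=\sum_\gamma\big(h_\gamma(\eta_\gamma f)-\mu\|\eta_\gamma f\|^2\big)
+\int(\mu-W)|f|^2 .
\]
The last series is a sum of nonnegative closed forms. So it is closed on the
set of $f\in L^2\cap Q_\loc$ for which it is finite. Hence $\tilde q$ is
closable and bounded below by $\mu-c_0$. The domain of its closure lies in
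$Q_\loc$, and convergence in the form norm implies convergence of each
$\eta_\gamma f$ in $Q(\gamma U)$. Let $G$ be the operator of the closure, and
define $G^I$ by (a). Since $A(I)\subset IU$, only the $K_\gamma$ with
$\gamma\in IS$ act on $L^2(A(I))$. This gives (b).

Let $c>c_0-\mu$ and $f\in L^2$. Then $(G^I+c)^{-1}\chi_{A(I)}f$ is the
orthogonal projection of $(G+c)^{-1}f$ onto $Q(A(I))$ for the scalar product
$\tilde q+c$. Each element of the form core $Q_c$ lies in $Q(A(I))$ once $I$
contains a suitable finite set. So these resolvents converge strongly as $I$
exhausts $\Gamma$. By the continuous functional calculus, the $G^I$ approximate
$G$.

For (c) we may assume $\lambda>\mu-c_0$. Put
$\Lambda=\,]\mu-c_0-1,\lambda[$. Apply Lemma \ref{l-dim}(b) to $P=E_G(\Lambda)$
and $L_\gamma=\eta_\gamma\ran\Pi_\gamma^\mu$, which gives
$R_G(\lambda)\le\tau(P_0)+\nu(\mu)$. If $u\in\ran P_0$, then $K_\gamma u=0$ for
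all $\gamma$. Therefore
\[
q(\phi,u)=\tilde q(\phi,u)=\langle\phi,Gu\rangle\qquad\text{for all }\phi\in Q_c .
\]
By Lemma \ref{l-local}(b), $T^*u=Gu$, and $T^*=H$ by Theorem \ref{t-esa}. Let
$m$ be the midpoint and $2\ell$ the length of $\Lambda$. For $u\neq0$ we get
$\|(H-m)u\|=\|(G-m)u\|<\ell\|u\|$, whence $E_H(\Lambda)u\ne0$. Lemma
\ref{l-dim}(a) yields $\tau(P_0)\le\rho_H(\Lambda)\le R_H(\lambda)$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{t-main}
Consider {\rm(RSM)} with any potential satisfying {\rm(L)}. Let $H$ be any
realization and $(I_n)$ a tempered F{\o}lner sequence. Then almost surely, for
all $\lambda\in\RR$,
\begin{equation}\label{e-main}
N_H(\lambda)\le\liminf_{n\to\infty}N^n_\omega(\lambda)
\le\limsup_{n\to\infty}N^n_\omega(\lambda)\le\inf_{\lambda'>\lambda}N_H(\lambda').
\end{equation}
In particular,
\[
\lim_{n\to\infty}N^n_\omega(\lambda)
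=\frac{\rho_H(]-\infty,\lambda[)}{\EE(\vol_\omega\calD)}
\]
at all continuity points of $N_H\colon\RR\to[0,\infty]$. At continuity points
with $N_H(\lambda)<\infty$, the convergence holds in $L^1(\Omega)$ along every
F{\o}lner sequence.

If {\rm(F)} fails, then $N^n_\omega(\lambda)\to\infty$ almost surely for all
$\lambda$, whether or not a realization exists.
\end{theorem}

\begin{remark}
Together with Theorem \ref{t-esa}, the last assertion shows that no a priori
knowledge of the operator on $X$ is needed. Suppose that
$\liminf_nN_\omega^n(\lambda)<\infty$ with positive probability for one
$\lambda$. Then $T_\omega$ is almost surely essentially selfadjoint, and the
trace formula holds for its closure.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t-main}]
The quotients $\vol_\omega A_n/|I_n|$ lie between two positive constants and
converge almost surely to $\EE(\vol_\omega\calD)$. So it suffices to compare
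$Z_\omega(A_n,\lambda)/|I_n|$ with $R_H$.

Suppose first that (F) fails. Each set $\gamma U$ meets $|S|-1$ other
translates. Hence $\Gamma$ splits into $|S|$ classes, within each of which the
translates of $U$ are disjoint. Dirichlet bracketing in each class gives
\[
|S|\,Z_\omega(A_n,\lambda)\ge\sum_{\gamma:\,\gamma U\subset A_n}
Z_{\gamma^{-1}\omega}(U,\lambda).
\]
By \eqref{e-erg}, $Z_\omega(A_n,\lambda)/|I_n|\to\infty$ almost surely for all
integers $\lambda$, hence for all $\lambda$. By Proposition \ref{p-two}, every
realization has $N_H\equiv\infty$. This settles the case.

Assume now (F). An element $f\in\dom T$ with support in $A(I)$ belongs to
$\dom H^{A(I)}$, and $H^{A(I)}f=Hf$. By Theorem \ref{t-esa} the spaces
$(H\pm i)\dom T$ are dense. So $H^{A(I)}\oplus0\to H$ in the strong resolvent
sense as $I$ exhausts $\Gamma$. Thus the $H^{A(I)}$ approximate $H$, and Lemma
\ref{l-lower} gives the first inequality in \eqref{e-main}.

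For the last inequality it is enough to consider rational $\lambda<\lambda'$
with $R_H(\lambda')<\infty$. Take $\mu$ with $\nu(\mu)<\infty$ and $G$, $G^I$
from Proposition \ref{p-subst}. Then $R_G(\lambda')<\infty$, and the random
operator $B=(\lambda'-G)_+$ satisfies
\[
\tau(B)=\int_{-\infty}^{\lambda'}R_G(t)\,dt<\infty .
\]
Let $z_n(t)$ be the number of eigenvalues of $G^{I_n}$ below $t$, divided by
$|I_n|$. Let $(\psi_j)$ be an orthonormal eigenbasis of $G^{I_n}$, with
eigenvalues $\lambda_j$. By Proposition \ref{p-subst}(a), the spectral measure
of $G$ in the vector $\psi_j$ has mean $\lambda_j$. Jensen's inequality gives
$(\lambda'-\lambda_j)_+\le\langle\psi_j,B\psi_j\rangle$. Summing over $j$ we
obtain Berezin's inequality
\begin{equation}\label{e-berezin}
\int_{-\infty}^{\lambda'}z_n(t)\,dt\le\frac1{|I_n|}\sum_{\gamma\in I_n}
\tr\big(\chi_\calD B_{\gamma^{-1}\omega}\chi_\calD\big).
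\end{equation}
The right side tends to $\tau(B)$ almost surely. On the other hand, Lemma
\ref{l-lower} and Fatou's lemma show that almost surely
$\liminf_n\int_{-\infty}^\lambda z_n\ge\int_{-\infty}^\lambda R_G$.
Subtracting, we get
\[
(\lambda'-\lambda)\limsup_nz_n(\lambda)
\le\limsup_n\int_\lambda^{\lambda'}z_n
\le\int_\lambda^{\lambda'}R_G\le(\lambda'-\lambda)R_G(\lambda').
\]
Proposition \ref{p-subst}(b) gives
\begin{equation}\label{e-rank}
\frac{Z_\omega(A_n,\lambda)}{|I_n|}\le z_n(\lambda)
+\frac1{|I_n|}\sum_{\gamma\in I_n}r_\mu(\gamma^{-1}\omega),
\end{equation}
where $\EE r_\mu=|S|\nu(\mu)$. With Proposition \ref{p-subst}(c) we conclude
that almost surely
\[
\limsup_n\frac{Z_\omega(A_n,\lambda)}{|I_n|}
\le R_H(\lambda')+(|S|+1)\,\nu(\mu).
\]
Letting $\mu\to-\infty$ through the integers and using \eqref{e-small}, we
obtain \eqref{e-main}.

Finally, let $(I_n)$ be any F{\o}lner sequence, and let $\lambda$ be a
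continuity point with $N_H(\lambda)<\infty$. Then $R_H(\lambda')<\infty$ for
some $\lambda'>\lambda$. By \eqref{e-berezin} and \eqref{e-rank},
$N^n_\omega(\lambda)$ is bounded by an average of translates of one integrable
function. So these random variables are uniformly integrable. Every subsequence
of $(I_n)$ has a tempered subsequence, along which they converge almost surely
to $N_H(\lambda)$. Convergence in $L^1$ follows.
\end{proof}

\section{Necessity of the F{\o}lner condition}

This section shows that amenability cannot be removed. The hypothesis of the
next theorem holds whenever $V\ge0$, and hence in the setting of
\cite[Thm.~6.1]{LPV1}. Indeed, in that case $H\ge0$, and $N_H$ is finite by
Proposition \ref{p-two}.

\begin{theorem}\label{t-converse}
Let $\Gamma$ be arbitrary, and let $H$ be a realization with
$\int_{-\infty}^\lambda N_H(t)\,dt<\infty$ for all $\lambda$. For a sequence
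$(I_n)$ of nonempty finite subsets of $\Gamma$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $N^n_\omega(\lambda)\to N_H(\lambda)$ in probability at all continuity
points of $N_H$.
\item $(I_n)$ is a F{\o}lner sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{t-main} shows that (ii) implies (i). Assume (i). Let
$g\colon\RR\to\RR$ be $1$-Lipschitz with support in a compact interval
$\Lambda$, and put $\varphi(x)=\int_\Lambda(t-x)_+\,dt$. The function
$-\varphi'$ is nonnegative and bounded, and it vanishes to the right of
$\Lambda$. Hence $\rho_H(\varphi)=\int(-\varphi')R_H\,dt$ is finite. In
particular, $\varphi(H)^{1/2}\chi_K$ is almost surely a Hilbert--Schmidt
operator for every compact $K$.

The variables $\vol_\omega A_n/|I_n|$ are uniformly bounded and have mean
$\EE(\vol_\omega\calD)$. So (i) gives
$\liminf_n\EE Z_\omega(A_n,t)/|I_n|\ge R_H(t)$ for almost all $t$. By Fatou's
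lemma,
\begin{equation}\label{e-fatou}
\liminf_n\frac{\EE\tr\varphi(H^{A_n})}{|I_n|}\ge\rho_H(\varphi).
\end{equation}

Let $\ell$ be the length of the part of $\Lambda$ between $x$ and $y$. Since
$\varphi''=\chi_\Lambda$,
\[
\varphi(x)-\varphi(y)-\varphi'(y)(x-y)\ge\tfrac12\ell^2
\ge\tfrac12\big(g(x)-g(y)\big)^2 .
\]
As in the proof of Klein's inequality, the spectral theorem turns this into
\[
\|\varphi(H)^{1/2}f\|^2-\varphi(y)\|f\|^2-\varphi'(y)\big(q(f)-y\|f\|^2\big)
\ge\tfrac12\big\|(g(H)-g(y))f\big\|^2
\]
for $f\in\dom T$. By Lemma \ref{l-local}(a) the inequality extends to
$f\in Q_c$. Let $f$ be a normalized eigenfunction of $H^{A_n}$ and $y$ its
eigenvalue. The third term on the left vanishes, and the right side is at least
$\frac12\|\chi_{X\setminus A_n}g(H)f\|^2$. Summing over an eigenbasis and
taking expectations, we obtain
\[
|I_n|\,\rho_H(\varphi)-\EE\tr\varphi(H^{A_n})
\ge\frac12\sum_{\sigma\in\Gamma}|I_n\sigma\setminus I_n|\;
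\EE\|\chi_{\sigma\calD}\,g(H)\chi_\calD\|_{HS}^2 .
\]

The set $\Gamma'$ of all $\sigma$ with $|I_n\sigma\setminus I_n|/|I_n|\to0$ is
a subgroup. By \eqref{e-fatou}, $\chi_{\sigma\calD}\,g(H)\chi_\calD=0$ almost
surely for every $\sigma\notin\Gamma'$. Put $Y=\Gamma'\calD$ and let $g$ run
through a countable total subset of $C_0(\RR)$. By equivariance, $\chi_Y$
almost surely commutes with $H$. Fix such an $\omega$.

For $f\in\dom T$ we have $\chi_Yf\in\dom H\subset H^1_\loc$. The gradient of a
Sobolev function vanishes almost everywhere on its zero set, so
$\nabla(\chi_Yf)=\chi_Y\nabla f$. By Lemma \ref{l-local}(a) this identity
extends to $f\in C_c^\infty(X)$. Thus $\nabla\chi_Y=0$ in the sense of
distributions. As $X$ is connected, $Y$ has full measure, that is,
$\Gamma'=\Gamma$.
\end{proof}

\section{Moment conditions and alloy type models}

In this section we give a moment condition under which $N_H$ is finite, and we
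show that it is optimal. Call $p<\infty$ \emph{admissible} if
\[
p\ge1\ \ (d=1),\qquad p>1\ \ (d=2),\qquad p\ge d/2\ \ (d\ge3).
\]
We use the following estimate of Birman, Solomyak and Rozenblum \cite{BS,Ro}.
Let $\Sigma\subset\RR^d$ be a bounded Lipschitz domain, let $p$ be admissible,
and let $0\le w\in L^p(\Sigma)$. Then $w$ is infinitesimally form bounded on
$H^1(\Sigma)$, and the form $\|\nabla f\|^2-\int w|f|^2$ on $H^1(\Sigma)$ has
at most $C(\Sigma,p)(1+\|w\|_p^{d/2})$ negative eigenvalues.

By the \emph{Neumann operator} on an open set $O$ we mean the operator of $q$
on $\{f\in H^1(O):\int_OV^+|f|^2<\infty\}$.

\begin{coro}\label{c-moment}
In {\rm(RSM)} let $V_\omega\in L^1_\loc(X)$ and
\[
\EE\,\|V_\omega^-\|_{L^p(\calD)}^{d/2}<\infty
\]
for some admissible $p$. Then $T_\omega$ is almost surely essentially
selfadjoint and $N_H$ is finite on $\RR$. Along a tempered F{\o}lner sequence,
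the normalized counting functions of both the Dirichlet and the Neumann
operators on $A_n$ converge almost surely to $N_H$ at its continuity points. In
particular, the normalized counting measures converge vaguely to
$\rho_H/\EE(\vol_\omega\calD)$.
\end{coro}

\begin{proof}
Let $m_\omega(\lambda)$ count the eigenvalues below $\lambda$ of the Neumann
operator on $\calD$. Apply the quoted estimate on each simplex and use
$C_g^{-1}g_0\le g_\omega\le C_gg_0$. This gives (L) and
$\EE m_\omega(\lambda)<\infty$ for all $\lambda$. By Neumann bracketing,
$\nu(\lambda)\le|S|\,\EE m_\omega(\lambda)$. Theorem \ref{t-esa}, Proposition
\ref{p-two} and Theorem \ref{t-main} now give everything except the Neumann
statement.

Let $Z^N_\omega(A_n,\lambda)\ge Z_\omega(A_n,\lambda)$ be the Neumann counting
function. For $R>0$ put
\[
\alpha(x)=\frac\pi2\min\Big(1,\frac{(\dist_{g_0}(x,X\setminus A_n)-1)_+}R\Big),
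\qquad\delta=\frac{C_g\pi^2}{4R^2}.
\]
For $f$ in the Neumann form domain we have
\[
q(f)\ge q(f\sin\alpha)+q(f\cos\alpha)-\delta\|f\|^2 .
\]
The function $f\sin\alpha$ has compact support in $A_n$. It lies in $Q(A_n)$,
as one sees by truncating and mollifying. The function $f\cos\alpha$ lives on
the cells $\gamma\calD$, $\gamma\in I_n''$, where $I''_n\subset I_n$ indexes
the cells within distance $R+1$ of $X\setminus A_n$. The min-max principle
yields
\[
Z^N_\omega(A_n,\lambda)\le Z_\omega(A_n,\lambda+\delta)
+\sum_{\gamma\in I_n''}m_{\gamma^{-1}\omega}(\lambda+\delta).
\]
Since $|I_n''|=o(|I_n|)$, the sum is almost surely $o(|I_n|)$, by \eqref{e-erg}
applied to $I_n$ and to $I_n\setminus I''_n$. Let $n\to\infty$ and then
$R\to\infty$.
\end{proof}

\begin{remark}
On $\RR^d$ a constant magnetic field with vector potential $\mathbf a$ may be
included, as in \cite{HLMW}. One applies $\nabla-i\mathbf a$ in place of
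$\nabla$ to the wave functions and uses magnetic translations. The identities
\eqref{e-cut}, \eqref{e-gauge} and \eqref{e-mt} are unchanged, and $\mathbf a$
is locally bounded. So the proofs of Theorems \ref{t-esa} and \ref{t-main} and
of Corollary \ref{c-moment} remain the same.
\end{remark}

For $d\ge2$ the range of $p$ cannot be enlarged. This is so even if the moment
is replaced by a deterministic bound and only vague convergence is requested.
Let $X=\RR^d$ with the Euclidean metric and $\Gamma=\ZZ^d$. Let $\calD$ be the
cube $]0,1[\,\times\,]-\frac12,\frac12[^{\,d-1}$, cut into simplices, and let
$I_n=\{-n,\dots,n\}^d$.

\begin{theorem}\label{t-example}
Let $d\ge2$. There are bounded functions $v_m$, $m\in\NN$, supported in
$\{|x|\le\frac14\}$, and i.i.d.\ random integers $m_\gamma$, such that
$V_\omega=\sum_{\gamma\in\ZZ^d}v_{m_\gamma}(\cdot-\gamma)$ has the following
properties.
\begin{enumerate}[\rm(a)]
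\item $\sup_\omega\|V_\omega^-\|_{L^p(\calD)}<\infty$ for every
$p\in[1,\infty[$ which is not admissible.
\item $T_\omega$ is essentially selfadjoint, and its closure has no spectrum in
$]-4,0[$.
\item Almost surely, the number of eigenvalues of $H_\omega^{A_n}$ in
$[-3,-1]$, divided by $|I_n|$, tends to infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{A single well.} Put $K=\,]-1,2[^{\,d}$, $K^\pm=K\cap\{\pm x_1>0\}$ and
$K'=\,]-3,3[^{\,d}$. Let $\mu_j(O,w)$ be the $j$-th Dirichlet eigenvalue of
$-\Delta+w$ on $O$. For each $m$ we choose a bounded $w=w_m\le0$ on $K$ with
\begin{equation}\label{e-well}
\mu_1(K,w)<0=\mu_1(K^+,w)<\mu_2(K,w).
\end{equation}
For $d\ge3$ the constant $w=-\pi^2(\frac14+\frac{d-1}9)$ will do, since
$\frac19<\frac14<\frac49$.

For $d=2$ we require in addition that $\int|w_m|\le1/m$. Take $w=-a\chi_B$,
where $B$ is the disc of radius $\varepsilon$ about $x_0=(1,\frac12)$ and $a>0$
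is fixed by $\mu_1(K^+,w)=0$. The test function
$\min(1,\log|x-x_0|/\log\varepsilon)_+$ shows that
$\int|w|=\pi a\varepsilon^2\le2\pi/|\log\varepsilon|$. The first inequality in
\eqref{e-well} is strict domain monotonicity. If $f$ has mean zero on $B$, then
$a\int_B|f|^2\le Ca\varepsilon^2\|\nabla f\|^2$ by Poincar\'e's inequality.
This gives the last inequality in \eqref{e-well} for small $\varepsilon$.

By bracketing, \eqref{e-well} also implies that $\mu_2(K^+,w)$ and
$\mu_1(K^-,w)$ are at least $\mu_2(K,w)>0$. Define a \emph{well} to be the
potential which equals $r^{-2}w(x/r)-2$ on $rK$, equals $h>0$ on
$rK'\setminus rK$, and vanishes elsewhere. Consider it on the cube $rK'$, and
on the two halves of this cube with a Dirichlet condition on $\{x_1=0\}$. On
$\partial(rK')$ impose either Dirichlet or Neumann conditions. As $h\to\infty$
the forms increase, and the resolvents are compact. So the eigenvalues converge
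to $r^{-2}\mu_j(K,w)-2$ and $r^{-2}\mu_j(K^\pm,w)-2$, respectively. Taking $r$
small and then $h$ large, we achieve the following for both boundary conditions.
\begin{itemize}
\item The cube has exactly one negative eigenvalue, and it is below $-4$.
\item The half $x_1>0$ has exactly one negative eigenvalue, and it lies in
$]-3,-1[$.
\item The half $x_1<0$ has no negative eigenvalue.
\end{itemize}

\emph{The potential.} Choose $r=r_m\le e^{-m}$ so small that, in addition,
$\{|x|\le\frac14\}$ contains $m$ disjoint translates of $r\overline{K'}$
centred on $\{x_1=0\}$. Let $v_m$ be the sum of the corresponding wells, and
let $\PP(m_\gamma\ge k)=(1+\log k)^{-1}$ for $k\in\NN$. For $d\ge3$ and $p<d/2$
we have $\int(v_m^-)^p\le Cmr_m^{d-2p}$. For $d=2$ we have
$\int v_m^-\le1+18mr_m^2$. This proves (a).

\emph{Proof of \rm(b).} Let $T^*u=\pm iu$. If $V=0$ on $\supp\zeta$, then
\eqref{e-cut} gives $\|\nabla(\zeta u)\|=\|u\nabla\zeta\|$. Summing over
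translates of one such $\zeta$, we see that $\nabla u$ is square integrable on
$\{\dist(x,\ZZ^d)\ge\frac13\}$. Take cutoffs $0\le\zeta_n\le1$ with uniformly
bounded gradients, equal to $1$ for $|x|_\infty\le n+\frac38$ and to $0$ for
$|x|_\infty\ge n+\frac58$. Then
$\|\zeta_nu\|^2=|J_{\zeta_n^2}(u)|\to0$, so $u=0$.

The boundary of $O_n=\{|x|_\infty<n+\frac12\}$ meets no well. If $O_n$ contains
$k$ wells, Dirichlet--Neumann bracketing gives
$Z_\omega(O_n,0)\le k\le Z_\omega(O_n,-4)$. So $H^{O_n}$ has no spectrum in
$]-4,0[$. It follows that $\|(T+2)f\|\ge2\|f\|$ for all $f\in\dom T$, which
proves (b).

\emph{Proof of \rm(c).} Suppose that $A_n$ contains $k$ whole wells. Along its
face $x_1=-n$ it contains
\[
k'=\sum_{\gamma\in I_n,\ \gamma_1=-n}m_\gamma
\]
halves of the type $x_1>0$. Along the opposite face it contains only halves of
the other type. Bracketing gives $Z_\omega(A_n,-1)\ge k+k'$ and
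$Z_\omega(A_n,-3)\le k$. So there are at least $k'$ eigenvalues in $[-3,-1]$.
As $k'$ is a sum of at least $n$ independent terms,
\[
\PP(k'<n^{d+1})\le\exp\Big(-\frac n{1+(d+1)\log n}\Big).
\]
The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{remark}
(i) In this example $N_H$ is infinite on the gap. Theorem \ref{t-main} then
reads $\infty=\infty$, and the example shows that it cannot be upgraded to
convergence of the counting measures for all potentials.

(ii) Without a moment condition, the Dirichlet condition in Theorem
\ref{t-main} cannot be replaced by the Neumann condition. Repeat the
construction with $w=-\pi^2(\frac1{12}+\frac{d-1}9)$. Since
$\frac1{16}<\frac1{12}<\frac19$, we have $\mu_1(K,w)>0$, while $K^+$ has a
negative eigenvalue under a Neumann condition on $\{x_1=0\}$. For small $r$ and
large $h$ we obtain $q\ge0$, so that $N_H=0$ on $]-\infty,0]$. Yet the Neumann
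operator on $A_n$ has at least $k'$ eigenvalues below $-1$, and
$k'/|I_n|\to\infty$ almost surely.
\end{remark}

\appendix

\section{Measurability}

We check here that the families used above are measurable. Multiplication by
the square root of the volume density identifies all spaces
$L^2(X,\vol_\omega)$ with one separable Hilbert space.

For open $O\Subset X$ choose a countable set $\mathcal C\subset C_c^\infty(O)$
such that every test function is a $C^1$-limit of elements of $\mathcal C$ with
supports in a common compact subset of $O$. Since $V_\omega\in L^1_\loc$, this
set is dense in $Q_\omega(O)$ for every $\omega$. The map
$\omega\mapsto q_\omega(\phi)$ is measurable for $\phi\in\mathcal C$. Hence the
bottom of the spectrum of $H^O_\omega$ is measurable. Where it exceeds $-c$, we
have
\[
\langle f,(H_\omega^O+c)^{-1}f\rangle
=\sup_{\phi\in\mathcal C}\big(2\Real\langle f,\phi\rangle-q_\omega(\phi)-c\|\phi\|^2\big).
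\]
So the resolvents, and with them all bounded Borel functions of $H^O_\omega$,
are weakly measurable. The same argument applies to the operators $G^I$ of
Proposition \ref{p-subst}. The resolvent of $G$ is a strong limit of their
resolvents.

By the proof of Lemma \ref{l-local}(a), the maps
\[
f\mapsto\big(\zeta(H_\omega^O+i)^{-1}f,\;T_\omega\zeta(H_\omega^O+i)^{-1}f\big)
\]
are bounded and weakly measurable. Let $(O,\zeta)$ run through a sequence for
which the interiors of the sets $\{\zeta=1\}$ exhaust $X$. The union of the
ranges of these maps is the graph of $T_\omega$. Thus the closure of the graph
is spanned by countably many measurable sections.

By the Gram--Schmidt procedure, the closed span of countably many measurable
sections has a measurable orthogonal projection. Measurability of subspaces is
therefore preserved under closed sums, orthogonal complements and countable
intersections. This covers the spaces
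$\ker(T_\omega^*\mp i)=\ran(T_\omega\pm i)^\perp$, the local families, and the
projections $P_0$ of Lemma \ref{l-dim}. It also covers the resolvents of the
closure of $T_\omega$ when that closure is selfadjoint.

\end{document}
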